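# A Short Proof of Asymptotic Normality for Low-Rank Estimates of Factor Slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernozhukov, Hansen, Liao and Zhu estimate individual- and time-specific slopes by nuclear-norm penalization followed by four least squares steps, and show that group averages of the estimates are asymptotically normal. We give a much shorter proof for the same estimator. It works directly with the normal equations and needs neither rotation matrices nor an asymptotic expansion of principal components. We also correct two points in the statement of the theorem.

**Key words:** nuclear norm penalization, interactive effects, normal equations, leave-one-out, sample splitting

## 1. Introduction

Consider the panel regression

$$y_{is}=x_{is}\theta_{is}+\alpha_i'g_s+u_{is},\qquad \theta_{is}=\lambda_i'f_s,\qquad i\le N,\ s\le T. \tag{1.1}$$

The target is the average of $\theta_{it}$ over a known group $\mathcal G$ of $k$ units at a given date $t$. Chernozhukov, Hansen, Liao and Zhu (2018, hereafter CHLZ) propose an estimator, and their main result, Theorem 3.1, is that it is asymptotically normal. Our purpose is to simplify the proof.

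The difficulty is that every step of the estimator uses regressors generated by earlier steps, with errors at least as large as the final standard error. CHLZ expand the inverse Hessians and all products of these errors, in fifteen technical lemmas. We use five short lemmas, based on three observations.

First, the estimator depends on the initial loadings only through their span. In a suitable basis of that span, the first-order shrinkage bias is exactly zero.

Second, once crude rates are known, the estimated regressors in the normal equations can be replaced by the true ones. The last column and row regressions then reduce to the same identity, Lemma C.5, used twice. Principal components enter only through their rate.

Third, the factor errors need only be linearized at one period, which is either $t$ or a period drawn at random. Uniform integrability converts this into the required statement about averages over time.

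We recover the CHLZ theorem under the conditions their proof uses (Remark 3.1). Two points in the printed statement need correction (Remark 3.2). Its restricted strong convexity condition cannot be satisfied, so we assume a weaker one. Its alternative $k=o(N)$ has to be read as $k=o(T)$. Where these two readings matter, the original argument fails and we do not claim normality either.

That shrinkage bias acts as a rotation is the insight of CHLZ, developed further in Chernozhukov et al. (2023); our choice of basis repackages it. Bai and Ng (2020) simplify factor analysis by choosing convenient rotations, and Lemma C.1 starts from a bound of Bai and Ng (2002). Leave-one-out arguments for low-rank inference appear in Chen et al. (2019) and Choi, Kwon and Liao (2023); we need only the elementary least squares version. The last three works on low-rank inference treat a single low-rank matrix, and Wang, Su and Zhang (2022) treat quantile regression. None covers the estimator studied here. Numbering refers to the arXiv text of CHLZ; we have not compared it with the 2026 journal version.

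Section 2 defines the estimator and Section 3 states the results. The appendices contain the proofs.

## 2. The Model

The regressor satisfies $x_{is}=\mu_{is}+e_{is}$ with $\mu_{is}=l_i'w_s$. The loadings $\lambda_i,\alpha_i,l_i$ are nonrandom, with fixed dimensions $K_1,K_2,K_3$, and form the rows of $\Lambda,A,L$. The factors form the rows of $F,G,W$. Put $\Theta=\Lambda F'$, $M=AG'$ and $\mu=LW'$. The data and errors form $N\times T$ matrices $Y,X,E,U$, with columns such as $e_s$ and rows such as $e_i$.

We write $\odot$ for the entrywise product, and $e_s\odot\Lambda$ for $\mathrm{diag}(e_s)\Lambda$. The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_n$. The projector onto the columns of $A$ is $P_A$, and $M_A=\mathrm{Id}-P_A$.

### 2.1 Nuclear Norm Penalized Estimation

On any set of periods, the initial estimator $(\widetilde\Theta,\widetilde M)$ minimizes

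$$\|Y-M-X\odot\Theta\|_F^2+\nu_1\|\Theta\|_n+\nu_2\|M\|_n. \tag{2.1}$$

### 2.2 Formal Estimation Algorithm

**Algorithm 2.1** (CHLZ).

*Step 1.* Solve (2.1) on all periods. Let $\widehat K_1$ count the singular values of $\widetilde\Theta$ that are at least $(\nu_2\|\widetilde\Theta\|)^{1/2}$. Let $\widehat K_2$ count those of $\widetilde M$ that are at least $(\nu_1\|\widetilde M\|)^{1/2}$.

*Step 2.* Let $\widehat\mu$ be the best rank-$K_3$ approximation of $X$, and put $\widehat e_{is}=x_{is}-\widehat\mu_{is}$.

*Step 3.* Split the periods other than $t$ at random into halves $I$ and $I^c$. Solve (2.1) on $I$. Let $\widetilde\Lambda$ and $\widetilde A$ be bases of the leading $\widehat K_1$- and $\widehat K_2$-dimensional left singular spaces of the solutions. Put $J=I^c\cup\{t\}$.

*Step 4.* For each $s\in J$, regress $y_{is}$ on $(x_{is}\widetilde\lambda_i,\widetilde\alpha_i)$ to get $(\widetilde f_s,\widetilde g_s)$. For each $i$, regress $y_{is}$ on $(x_{is}\widetilde f_s,\widetilde g_s)$ over $J$ to get $(\dot\lambda_i,\dot\alpha_i)$. Put $\dot\theta_{is}=\dot\lambda_i'\widetilde f_s$.

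*Step 5.* Put $\widehat y_{is}=y_{is}-\widehat\mu_{is}\dot\theta_{is}$. For each $s\in J$, regress $\widehat y_{is}$ on $(\widehat e_{is}\widetilde\lambda_i,\widetilde\alpha_i)$ to get $(\widehat f_s,\widehat g_s)$. For each $i$, regress $\widehat y_{is}$ on $(\widehat e_{is}\widehat f_s,\widehat g_s)$ over $J$ to get $(\widehat\lambda_i,\widehat\alpha_i)$.

*Step 6.* Repeat with the halves exchanged. Let $\widehat\theta_{it}$ be the mean of the two values of $\widehat\lambda_i'\widehat f_t$.

## 3. Asymptotic Results

Throughout, $N,T\to\infty$, the letters $c,C$ denote positive constants, and "w.p.a.1" means with probability approaching one. Put

$$\delta=N^{-1/2}+T^{-1/2},\qquad \tau=N^{-1/2}+(Tk)^{-1/2}.$$

### 3.1 Estimating Low Rank Matrices

For a matrix $B$, let $\mathcal P_B(\Delta)=M_B\Delta M_{B'}$ and $\mathcal M_B(\Delta)=\Delta-\mathcal P_B(\Delta)$. Let $\mathcal C(c')$ be the set of pairs with

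$$\|\mathcal P_M\Delta_1\|_n+\|\mathcal P_\Theta\Delta_2\|_n\le c'\big(\|\mathcal M_M\Delta_1\|_n+\|\mathcal M_\Theta\Delta_2\|_n\big).$$

**Assumption 3.1** (Tuning and restricted strong convexity).

(i) The penalties $\nu_1,\nu_2$ are nonrandom and of exact order $\sqrt{N+T}$. W.p.a.1, $2\|X\odot U\|\le(1-c)\nu_1$ and $2\|U\|\le(1-c)\nu_2$.

(ii) For every $c'$ there are $c_0,C_0>0$ such that the following holds w.p.a.1 on $I$, on $I^c$ and on the full sample. If $(\Delta_1,\Delta_2)=(\widetilde M-M,\widetilde\Theta-\Theta)$ lies in $\mathcal C(c')$, then

$$\|\Delta_1+X\odot\Delta_2\|_F^2\ge c_0(\|\Delta_1\|_F^2+\|\Delta_2\|_F^2)-C_0(N+T).$$

**Assumption 3.2** (Strong factors). The loadings are uniformly bounded, and $\mathsf E(\|f_s\|^8+\|g_s\|^4+\|w_s\|^4)\le C$. The eigenvalues of $\Lambda'\Lambda/N$, $A'A/N$ and $L'L/N$ exceed $c$. So do those of $S_f=F'F/T$, $G'G/T$ and $W'W/T$, w.p.a.1. The averages of $f_sf_s'$ and $g_sg_s'$ over either half differ from the full averages by $o_P(1)$.

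**Proposition 3.1.** *Under Assumptions 3.1 and 3.2, $(\widehat K_1,\widehat K_2)=(K_1,K_2)$ w.p.a.1. For either half,*

$$\|P_{\widetilde\Lambda}-P_\Lambda\|+\|P_{\widetilde A}-P_A\|=O_P(\delta).$$

This is the only use of Assumption 3.1. Theorem 3.1 therefore also holds for any other initial estimator with this accuracy that is computed from the training half.

### 3.2 Asymptotic Inferential Theory

Let $\mathcal W$ be generated by $F,G,W$ and the random split, and put $\omega_{is}=e_{is}u_{is}$.

**Assumption 3.3** (Dependence). The following hold almost surely, uniformly in $i$ and $s$.

(i) The pairs $(e_s,u_s)$ are independent across $s$ given $\mathcal W$, and also given $F$.

(ii) Given $\mathcal W$, $e_{is}$ has mean zero, nonrandom variance $\sigma_i^2\ge c$, and eighth moment at most $C$. The conditional covariance matrices of $e_s$ and $e_s\odot e_s$ have norm at most $C$. For bounded nonrandom $c_i$, the conditional fourth moment of $N^{-1/2}\sum_ic_ie_{is}$ is bounded.

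(iii) $\mathsf E(u_s\mid\mathcal W,e_s)=0$ and $\|\mathsf E(u_su_s'\mid\mathcal W,e_s)\|\le C$.

(iv) $\sum_j|\mathsf{Cov}(\omega_{is},\omega_{js}\mid\mathcal W)|\le C$, and $\mathsf E(m'\omega_s)^8\le C$ for all unit vectors $m$.

Define $V_{\lambda1}=N^{-1}\sum_i\sigma_i^2\lambda_i\lambda_i'$ and $V_{\lambda2}=\mathsf{Var}(N^{-1/2}\sum_i\lambda_i\omega_{it}\mid F)$.

**Assumption 3.4** (Cross-sectional CLT). The conditional law of $V_{\lambda2}^{-1/2}N^{-1/2}\sum_i\lambda_i\omega_{it}$ given $F$ converges in probability to the standard normal law.

Put $h_s=1+\|w_s\|$, $\bar h=\max_sh_s$ and $\bar e=1+\max_{i,s}|e_{is}|$.

**Assumption 3.5** (Maximal bounds and Hessians).

(i) The following are $o_P(1)$:

$$\delta\bar e^2,\qquad \delta\bar e\bar h,\qquad \bar h\max_i\Big\|\frac1T\sum_sw_se_{is}\Big\|,\qquad \max_s\Big\|\frac1N\sum_il_ie_{is}\Big\|.$$

(ii) For either choice of $J$, with rows of $F,G,x_i,e_i$ restricted to $J$, the following matrices have inverses that are $O_P(1)$ uniformly in $i$ and $s$:

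- $N^{-1}(x_s\odot\Lambda)'M_A(x_s\odot\Lambda)$ and $|J|^{-1}(x_i\odot F)'M_G(x_i\odot F)$;
- the Gram matrices of $(e_s\odot\Lambda,A)$ and $(e_i\odot F,G)$, divided by $N$ and $|J|$ respectively.

Also, $\max_iT^{-1}\sum_{s\in J}e_{is}^2\|f_s\|^2=O_P(1)$.

To state the theorem, let $\bar\lambda=k^{-1}\sum_{i\in\mathcal G}\lambda_i$ and $\bar\omega_s=k^{-1}\sum_{i\in\mathcal G}\omega_{is}/\sigma_i^2$. The variance in CHLZ is

$$\Sigma_{\mathcal G}=\frac{f_t'V_ff_t}{Tk}+\frac{\bar\lambda'V_\lambda\bar\lambda}{N},$$

where $V_f=T^{-1}\sum_s\mathsf{Var}(\sqrt k\,S_f^{-1}f_s\bar\omega_s\mid F)$ and $V_\lambda=V_{\lambda1}^{-1}V_{\lambda2}V_{\lambda1}^{-1}$.

**Theorem 3.1.** *Under Assumptions 3.1–3.5, for any $t$ and any nonrandom group $\mathcal G$,*

$$\frac1k\sum_{i\in\mathcal G}(\widehat\theta_{it}-\theta_{it})=\frac1T\sum_{s\ne t}f_t'S_f^{-1}f_s\bar\omega_s+\frac1N\sum_i\bar\lambda'V_{\lambda1}^{-1}\lambda_i\omega_{it}+o_P(\tau)+O_P(T^{-1}). \tag{3.1}$$

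*Suppose also that $f_t'V_ff_t$ and $\bar\lambda'V_\lambda\bar\lambda$ are bounded away from zero, and that $k=o(T)$ or $N=o(T^2)$. Then*

$$\Sigma_{\mathcal G}^{-1/2}\,\frac1k\sum_{i\in\mathcal G}(\widehat\theta_{it}-\theta_{it})\to^d\mathcal N(0,1).$$

Individual effects correspond to $k=1$, and the cross-sectional average to $k=N$.

**Remark 3.1** (Comparison of hypotheses).

(a) CHLZ state their error conditions given varying subsets of the variables. Their proofs apply them given the factors and the other periods, hold the penalties fixed, take $\mathsf Ee_{is}^2$ to be constant in $s$ and bounded below, and normalize by variances given $F$. Assumptions 3.1(i), 3.3 and 3.4 make this reading explicit.

(b) The eighth moment of $f_s$ follows from their bound on $\mathsf Ee_{is}^4\|f_s\|^8$. Their Assumption 3.4 makes $x_s\odot u_s$ sub-Gaussian and centers $e_s$ given $(\mathcal W,u_s)$. Then $\mu_s\odot u_s$ is a conditional expectation of $x_s\odot u_s$, and Jensen's inequality gives our eighth moment of $m'\omega_s$.

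(c) Assumption 3.5(i) follows from their Assumption 3.6(ii), and the first two Hessians are those of their Assumption 3.6(iii). The rest of Assumption 3.5(ii) is not listed in their Section 3, but follows from conditions invoked in their Lemmas E.8 and E.10.

(d) We do not need distinct eigenvalues, the expected Hessians $\bar D$, the quantities $b_{NT,1},b_{NT,2},b_{NT,5}$, or several of their higher-order dependence bounds.

**Remark 3.2** (Two corrections).

(a) CHLZ require the inequality of Assumption 3.1(ii) with $C_0=0$, on all of $\mathcal C(c')$ and for every $c'$. This is impossible. Let $\Delta_2$ have the first column $\lambda^{(1)}$ of $\Lambda$ as its $s$th column and zeros elsewhere, and let $\Delta_1=-X\odot\Delta_2$. Then $\mathcal P_\Theta\Delta_2=0$, so the pair is in $\mathcal C(c')$ once $c'\ge\|x_s\odot\lambda^{(1)}\|/\|\lambda^{(1)}\|$, a ratio that is $O_P(1)$. Yet $\Delta_1+X\odot\Delta_2=0$. The printed theorem is thus vacuously true. We do not rely on this, and assume the inequality only at the estimation error.

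(b) CHLZ print the first growth condition as $k=o(N)$. Their last step needs $\delta^2=o(\tau)$, which is equivalent to $\min(k/T,N/T^2)\to0$. It fails for $N=T^4$ and $k=T^2$, although $k=o(N)$. Theorem 3.1 gives normality throughout the range in which that step is valid. Outside it we prove only (3.1).

## Appendix A. Proof of Proposition 3.1

We use two perturbation bounds, here and in Lemma C.1.

**(DK)** Let $B$ be positive semidefinite of rank $K$, with smallest nonzero eigenvalue $\gamma$, and let $\widehat B$ be symmetric. The projectors onto their leading $K$ eigenvectors differ in norm by at most $C_K\|\widehat B-B\|/\gamma$ (Yu, Wang and Samworth, 2015).

**(W)** Matrices of equal rank satisfy $\|\widehat B^+-B^+\|\le2\|\widehat B^+\|\|B^+\|\|\widehat B-B\|$, where $+$ denotes the Moore–Penrose inverse (Wedin, 1973).

The argument follows Negahban and Wainwright (2011), as in CHLZ. The row and column spaces of $B$ and $\mathcal P_B\Delta$ are orthogonal, so

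$$\|B+\Delta\|_n\ge\|B\|_n+\|\mathcal P_B\Delta\|_n-\|\mathcal M_B\Delta\|_n.$$

Compare (2.1) at the minimizer and at the truth, and bound the cross terms by Assumption 3.1(i). This gives

$$\|\Delta_1+X\odot\Delta_2\|_F^2+c\nu_2\|\mathcal P_M\Delta_1\|_n+c\nu_1\|\mathcal P_\Theta\Delta_2\|_n\le2\nu_2\|\mathcal M_M\Delta_1\|_n+2\nu_1\|\mathcal M_\Theta\Delta_2\|_n.$$

Hence the error lies in $\mathcal C(c')$ for a fixed $c'$. Now $\mathcal M_B\Delta$ has rank at most $2\,\mathrm{rank}(B)$ and Frobenius norm at most $\|\Delta\|_F$. So Assumption 3.1(ii) yields

$$\|\Delta_1\|_F+\|\Delta_2\|_F=O_P(\sqrt{N+T})=O_P(\delta\sqrt{NT}).$$

By Weyl's inequality, $\widetilde\Theta$ has $K_1$ singular values of order $\sqrt{NT}$, and the others are $O_P(\delta\sqrt{NT})$. The threshold has order $\delta^{1/2}\sqrt{NT}$, so $\widehat K_1=K_1$ w.p.a.1. Applying (DK) to $\widetilde\Theta\widetilde\Theta'$ gives the projector bound. The same argument applies to $M$. ∎

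## Appendix B. Proof of Theorem 3.1

The logical order is Lemmas C.1–C.3, Proposition B.1, Lemmas C.4–C.5, and Proposition B.2.

### B.1 Preliminaries

Fix the half $I$. By Proposition 3.1 we may run the algorithm with the true ranks.

The set $\mathcal S$ is either $\mathcal G$ or $\{1,\dots,N\}$. We write $\mathbb A_{\mathcal S}$, $\mathbb A_N$ and $\mathbb A_J$ for averages over $i\in\mathcal S$, $i\le N$ and $s\in J$. Root mean squares over the last two sets are $\|\cdot\|_N$ and $\|\cdot\|_J$.

The relation $x\lesssim y$ means that $x/y=O_P(1)$ uniformly in $i\le N$ and $s\in J$. A term is *negligible* if it is $o_P(\tau)+O_P(1/T)$. Both $\delta^2$ and $\delta^3\bar h^2$ are negligible. For the latter, if $T\le N$ use $\bar h^2=O_P(T^{1/2})$. If $N<T$, use $\delta\bar h=o_P(1)$ and $\delta\le2\tau$.

**Choice of basis.** Changing the bases $\widetilde\Lambda,\widetilde A$ alters neither $\dot\theta_{is}$ nor $\widehat\lambda_i'\widehat f_s$. With $\Sigma_e=\mathrm{diag}(\sigma_i^2)$ and $P=P_{\widetilde\Lambda}$, choose

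$$\widetilde\Lambda=P\Lambda(\Lambda'\Sigma_eP\Lambda)^{-1}\Lambda'\Sigma_e\Lambda,\qquad \widetilde A=P_{\widetilde A}A.$$

These are bases w.p.a.1; otherwise use $\Lambda,A$. The errors $a_i=\widetilde\lambda_i-\lambda_i$ and $b_i=\widetilde\alpha_i-\alpha_i$ depend only on the data in $I$ and satisfy

$$\|a\|_N+\|b\|_N\lesssim\delta,\qquad \mathbb A_N\,\sigma_i^2\lambda_ia_i'=0. \tag{B.1}$$

**Conditioning.** Let $\mathcal X$ be generated by $\mathcal W$, $E$ and the data in $I$. Assumption 3.3 has two consequences.

**(U)** Given $\mathcal X$, the vectors $u_s$, $s\in J$, are independent and centered, with covariance of norm at most $C$. So for $\mathcal X$-measurable $m_{is}$, the sum $\sum m_{is}u_{is}$ has conditional second moment at most $C\sum m_{is}^2$.

**(E)** If $m$ depends only on $\mathcal W$ and the periods other than $s$, then $\mathbb A_Nm_ie_{is}$ and $\mathbb A_Nm_i(e_{is}^2-\sigma_i^2)$ are $O_P(N^{-1/2}\|m\|_N)$.

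**Envelopes.** Let $\mathbf c_i$ list $1$ and all products of at most three coordinates of $(\lambda_i,\alpha_i,l_i,\sigma_i^2)$. Let $P_s^x$ and $P_s^e$ project onto the regressors of the column regressions in Steps 4 and 5. Define, with $0/0=0$,

$$\begin{aligned}
\kappa_s&=1+\|f_s\|+\|g_s\|^{1/2}+\|w_s\|^{1/2}, & p_s&=1+\|e_s\|_N+\|e_s\odot a\|_N/\|a\|_N,\\
\ell_s&=1+\|e_s\|_N+\sqrt N\,\|\mathbb A_N\mathbf c_ie_{is}\|, & q_s&=\sqrt N\,(\|P^x_su_s\|_N+\|P^e_su_s\|_N),\\
R_i&=1+T^{-1/2}\|e_i\|+\|P_We_i\|, & v_s&=(p_s+q_s)(p_s+\ell_s).
\end{aligned}$$

Then $h_s\le\kappa_s^2$ and $\mathsf E\kappa_s^8\le C$. Given $\mathcal W$, the variables $p_s$ and $R_i$ have bounded eighth moments, by the Minkowski and Marcinkiewicz–Zygmund inequalities, and $\ell_s$ has a bounded fourth moment. By (U), $\mathsf E(q_s^2\mid\mathcal X)\le C$. Hölder's inequality gives

$$\mathsf E\big[(v_s^2+\ell_s^2R_i^2)(1+e_{is}^2)\mid\mathcal W\big]\le C. \tag{B.2}$$

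Moment bounds are turned into $O_P$ bounds by Markov's inequality without further comment.

Because the factors have few moments, we apply Cauchy–Schwarz with the dual weighted norms

$$\|m\|_\pm^2=\mathbb A_J\,h_s^{\pm1}\|m_s\|^2,\qquad \|m\|_{\mathcal S,\pm}^2=\mathbb A_{\mathcal S}\|m_i\|_\pm^2.$$

The basic error envelope is $D_s=\delta h_s\kappa_s^3v_s$. By (B.2),

$$\|D\|_-+\|(1+|e|)D\|_{\mathcal S,-}\lesssim\delta,\qquad \|D\|_J\lesssim\delta\bar h^{1/2}. \tag{B.3}$$

A *test period* is either $s=t$ or a period drawn uniformly from $J$, independently of the data. At a test period, $\kappa_s,p_s,\ell_s,q_s$ are all $O_P(1)$.

### B.2 Behavior of $\widehat f_t$

At the true $(f_s,g_s)$, the column regressions in Steps 4 and 5 have residuals $u_{is}+\rho^x_{is}$ and $u_{is}+\rho^e_{is}$, where

$$\rho^x_{is}=-x_{is}a_i'f_s-b_i'g_s,\qquad \rho^e_{is}=-\widehat e_{is}a_i'f_s-b_i'g_s-\widehat\mu_{is}(\dot\theta_{is}-\theta_{is}). \tag{B.4}$$

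Let $\Gamma=\mathbb A_N\,\mathbf c_i\otimes(a_i,b_i,\dot\lambda_i-\lambda_i)$, which is $O_P(\delta)$ and does not depend on $s$. Let $\Xi_s=\mathbb A_N\,\mathbf c_i\otimes(u_{is},\omega_{is})$.

**Proposition B.1.** *At a test period, each of $\widetilde f_s-f_s$, $\widehat f_s-f_s$ and $\widehat g_s-g_s$ is a linear function of $(\Gamma,\Xi_s)$ up to $O_P(\delta^2)$. The coefficients are $\mathcal W$-measurable and bounded by $C\kappa_s^C$. In particular,*

$$\widehat f_s-f_s=V_{\lambda1}^{-1}\mathbb A_N\lambda_i\omega_{is}+O_P(\delta^2). \tag{B.5}$$

*Proof.* Let $z_i=(x_{is}\lambda_i,\alpha_i)$ in Step 4 and $z_i=(e_{is}\lambda_i,\alpha_i)$ in Step 5, and put $B_s=\mathsf E(\mathbb A_Nz_iz_i'\mid\mathcal W)$. In Step 5, $B_s=\mathrm{diag}(V_{\lambda1},A'A/N)$. In Step 4 its quadratic form is $\beta_1'V_{\lambda1}\beta_1+\|(\mu_s\odot\Lambda)\beta_1+A\beta_2\|_N^2$. In both cases $\|B_s^{-1}\|\le Ch_s^2$.

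By Lemmas C.1 and C.2, the actual regressors are within $O_P(\delta)$ of $z$ in $\|\cdot\|_N$, and $\|\rho_s\|_N=O_P(\delta)$. By (E), their Gram matrix is $B_s+O_P(\delta)$. By (U) and Cauchy–Schwarz, the estimation error is therefore

$$B_s^{-1}\mathbb A_Nz_i(u_{is}+\rho_{is})+O_P(\delta^2).$$

In Step 5, replace $\rho^e_{is}$ by

$$-e_{is}a_i'f_s-b_i'g_s-\mu_{is}(\dot\lambda_i-\lambda_i)'f_s-\mu_{is}\lambda_i'(\widetilde f_s-f_s).$$

The difference is $(\widehat e_{is}-e_{is})(\dot\theta_{is}-\theta_{is}-a_i'f_s)-\mu_{is}(\dot\lambda_i-\lambda_i)'(\widetilde f_s-f_s)$. It contributes $O_P(\delta^2)$, by the same two lemmas and Cauchy–Schwarz.

In both steps, $\mathbb A_Nz_i\rho_{is}$ is now a finite sum of terms. Each is a monomial in $(f_s,g_s,w_s)$ times an average $\mathbb A_Nc_ie_{is}^j\Delta_i$, with $c_i$ a coordinate of $\mathbf c_i$. Either $j\le2$ and $\Delta_i$ is $a_i$ or $b_i$, or $j\le1$ and $\Delta_i$ is $\dot\lambda_i-\lambda_i$ or $\widetilde f_s-f_s$. By (E) and Lemma C.3, replacing $e_{is}^j$ by its mean costs $O_P(\delta^2)$. This proves the claim for Step 4, and substituting that result proves it for Step 5.

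In the first block of Step 5, the only term left is $-\mathbb A_N\sigma_i^2\lambda_ia_i'f_s$. It vanishes by (B.1), which gives (B.5). ∎

### B.3 Behavior of $\widehat\lambda_i$

**Proposition B.2.** *With $S_J=\mathbb A_Jf_sf_s'$, the difference $\mathbb A_{\mathcal G}(\widehat\lambda_i-\lambda_i)-S_J^{-1}\mathbb A_Jf_s\bar\omega_s$ is negligible.*

*Proof.* We first show that $\Psi=\mathbb A_Jf_s(\widehat f_s-f_s)'$ is negligible. Write the fitted residuals of the column regressions in Step 5 as $u_{is}+d_{is}$. Their normal equations imply, for each coordinate $j$,

$$\mathbb A_N\mathbb A_J\,f_s\widehat e_{is}\widetilde\lambda_{ij}(u_{is}+d_{is})=0.$$

The part with $u$ is $O_P((NT)^{-1/2})$ by (U). Lemma C.1 gives $\|f(\widehat e\widetilde\lambda-e\lambda)\|_{\mathcal S,+}\lesssim\delta$ for $\mathcal S=\{1,\dots,N\}$, and Lemma C.5 gives $\|d\|_{\mathcal S,-}\lesssim\delta$. So $\mathbb A_N\mathbb A_J\lambda_{ij}e_{is}f_sd_{is}$ is negligible. Apply (C.2) with $c_i=\lambda_{ij}$. Its first term vanishes by (B.1), so $\Psi V_{\lambda1}$ is negligible, and hence so is $\Psi$.

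Now write the fitted residuals of the final row regressions as $u_{is}+d_{is}$. Their normal equations imply

$$\mathbb A_{\mathcal G}\mathbb A_J\,\sigma_i^{-2}\widehat e_{is}\widehat f_s(u_{is}+d_{is})=0.$$

We replace $\widehat e\widehat f$ by $ef$. Lemmas C.1 and C.2(ii), with (B.2), give $\|\widehat e\widehat f-ef\|_{\mathcal G,+}\lesssim\delta(1+\delta\bar h^2)$. The change in the part with $d$ is therefore negligible. The change in the part with $u$ has three pieces:

- $(\widehat e-e)fu$ contributes $o_P((Tk)^{-1/2})$, by (U) and $\max|\widehat e-e|=o_P(1)$;
- $e(\widehat f-f)u$ contributes $o_P(\tau)$, by Lemma C.4(ii);
- $(\widehat e-e)(\widehat f-f)u$ contributes $\lesssim\|(\widehat e-e)u\|_{\mathcal G,+}\|D\|_-\lesssim\delta^2$.

Applying (C.2) with $c_i=\sigma_i^{-2}$ shows that $\mathbb A_Jf_s\bar\omega_s-S_J\mathbb A_{\mathcal G}(\widehat\lambda_i-\lambda_i)-\Psi\bar\lambda$ is negligible. ∎

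### B.4 Proof of normality

By Lemma C.2,

$$\mathbb A_{\mathcal G}(\widehat\lambda_i'\widehat f_t-\theta_{it})=f_t'\mathbb A_{\mathcal G}(\widehat\lambda_i-\lambda_i)+\bar\lambda'(\widehat f_t-f_t)+O_P(\delta^2).$$

Insert Proposition B.2 and (B.5). We have $S_J=S_f+o_P(1)$, $|J|=T/2+O(1)$ and $\mathbb A_Jf_s\bar\omega_s=O_P((Tk)^{-1/2})$. The single term $s=t$ is negligible. Averaging over the two halves gives (3.1).

Call the two sums in (3.1) $Z_1$ and $Z_2$. Given $F$ they are independent and centered, with variances

$$\frac{f_t'V_ff_t}{Tk}+O_P(T^{-2}k^{-1})\qquad\text{and}\qquad\frac{\bar\lambda'V_\lambda\bar\lambda}{N}.$$

The summands of $Z_1$ are conditionally independent. Their fourth-moment Lyapunov ratio is

$$\lesssim T^{-2}\sum_s\|f_s\|^4\,\mathsf E\big[(\sqrt k\,\bar\omega_s)^4\mid F\big]=O_P(1/T),$$

by the eighth-moment bounds on $f_s$ and $\omega_s$. So the standardized $Z_1$ is conditionally asymptotically normal. Assumption 3.4 gives the same for $Z_2$.

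The two conditional characteristic functions converge in probability, uniformly on compact sets. Multiplying them shows that $\Sigma_{\mathcal G}^{-1/2}(Z_1+Z_2)\to^d\mathcal N(0,1)$. Finally, $\tau\lesssim\Sigma_{\mathcal G}^{1/2}$, and either growth condition gives $1/T=o(\tau)$. ∎

## Appendix C. Technical lemmas

### C.1 The effect of $\widehat e_{is}-e_{is}$

**Lemma C.1.** *We have $|\widehat e_{is}-e_{is}|\lesssim\delta h_s\ell_sR_i$ and $\max_{i,s}|\widehat e_{is}-e_{is}|=o_P(1)$. Consequently,*

$$|\widehat e_{is}|\lesssim1+|e_{is}|,\qquad |\widehat\mu_{is}|\lesssim h_s,\qquad \|\widehat e_s\odot\widetilde\Lambda-e_s\odot\Lambda\|_N\lesssim\delta h_s(p_s+\ell_s).$$

*Proof.* We have $\mathsf E\|e_s\|^4\le CN^2$ and $\mathsf E(e_s'e_r)^2\le CN$ for $r\neq s$. Hence $\|EE'\|\le\|E'E\|_F\lesssim NT\delta$. Second moments also give $\|EP_W\|_F^2\lesssim N$ and $\|P_LE\|_F^2\lesssim T$. Thus $\|XX'-\mu\mu'\|\lesssim NT\delta$, and (DK) gives $\|P_{\widehat\mu}-P_L\|\lesssim\delta$.

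It follows that $\widehat\mu-\mu=(P_{\widehat\mu}-P_L)X+P_LE$ has norm $\lesssim\delta\sqrt{NT}$. By (W), $\|\widehat\mu^+-\mu^+\|\lesssim\delta/\sqrt{NT}$.

Put $\beta_i=(W'W)^{-1}W'e_i$ and $\gamma_s=(L'L)^{-1}L'e_s$. Then $\widehat\mu=X\widehat\mu^+X$ and $(X\mu^+X)_{is}=(l_i+\beta_i)'(w_s+\gamma_s)$. Therefore

$$|\widehat\mu_{is}-\mu_{is}|\lesssim\delta(1+T^{-1/2}\|e_i\|)(h_s+\|e_s\|_N)+h_s\|\beta_i\|+(1+\|\beta_i\|)\|\gamma_s\|.$$

The right side is $\lesssim\delta h_s\ell_sR_i$, and it is uniformly $o_P(1)$ by Assumption 3.5(i). For the last claim, write $\widehat e\widetilde\lambda-e\lambda=(\widehat e-e)\lambda+\widehat ea$. ∎

### C.2 Behavior of the four regressions

**Lemma C.2.**

*(i) $\|\widetilde f_s-f_s\|\lesssim\delta\kappa_s^3(p_s+q_s)$ and $\|\widetilde g_s-g_s\|\lesssim D_s$.*

*(ii) $\|\widehat f_s-f_s\|+\|\widehat g_s-g_s\|\lesssim D_s$, and also $\|\widehat f_s-f_s\|\lesssim\delta(1+\delta\bar h^2)\kappa_s^3v_s$.*

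*(iii) In both row regressions, the Gram matrix and its inverse are $\lesssim1$. The errors in the estimates of $(\lambda_i,\alpha_i)$ have mean square $O_P(\delta^2)$ over $\mathcal S$.*

*Proof.* **Columns in Step 4.** Put $n(\beta)=\|(x_s\odot\Lambda)\beta_1+A\beta_2\|_N$. Assumption 3.5(ii) gives $\|\beta_1\|\lesssim n(\beta)$, and hence $\|\beta_2\|\lesssim(1+\|x_s\|_N)n(\beta)$. Passing to $(\widetilde\Lambda,\widetilde A)$ changes $n(\beta)$ by $\lesssim\delta(\bar e+\bar h)n(\beta)=o_P(1)n(\beta)$, so both inequalities persist.

The regressor matrix times the estimation error equals $P_s^x(u_s+\rho_s^x)$. By (B.4), its $\|\cdot\|_N$ norm is $\lesssim\delta\kappa_s^3(p_s+q_s)$. Since $1+\|x_s\|_N\lesssim h_sp_s$, (i) follows. With (B.3), it also gives $\|h\widetilde f\|_J\lesssim1$.

**Rows.** The following argument applies first to Step 4. It applies to Step 5 once (ii) is proved below.

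Let $z_{is}$ be $(x_{is}f_s,g_s)$ in Step 4 and $(\widehat e_{is}f_s,g_s)$ in Step 5. It is $\mathcal X$-measurable. Let $z^*_{is}$ be the actual regressor. Then

$$\|z_{is}\|\lesssim\kappa_s^3(1+|e_{is}|),\qquad \|z^*_{is}-z_{is}\|\lesssim D_s(1+|e_{is}|).$$

The matrix $\mathbb A_Jz_{is}z_{is}'$ and its inverse are $\lesssim1$. In Step 4 this follows as above from Assumption 3.5(ii) and $\|x_i\odot F\|_J\lesssim1$. In Step 5 it follows from the same assumption and Lemma C.1. The same bounds hold for $z^*$, because $\|z_i^*-z_i\|_J\lesssim\delta\bar e\bar h^{1/2}=o_P(1)$.

At the true $\psi_i=(\lambda_i,\alpha_i)$, write the residual as $u_{is}+\rho_{is}+n_{is}$. In Step 4, $\rho_{is}=-(z^*_{is}-z_{is})'\psi_i$ and $n_{is}=0$. In Step 5, $\rho_{is}$ has the extra term $-\widehat\mu_{is}\lambda_i'(\widetilde f_s-f_s)$, and $n_{is}=-\widehat\mu_{is}(\dot\lambda_i-\lambda_i)'\widetilde f_s$. Thus $|\rho_{is}|\lesssim D_s(1+|e_{is}|)$, and $\|n_i\|_J\lesssim\|\dot\lambda_i-\lambda_i\|$ in Step 5.

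Since $\delta\bar e\bar h\lesssim1$, we have $D_s(1+|e_{is}|)\lesssim\kappa_s^3v_s$. Expanding $\mathbb A_Jz^*(u+\rho)$ shows that the estimation error is

$$\lesssim\|\mathbb A_Jz_{is}u_{is}\|+\|n_i\|_J+\|D\|_-\|m_i\|_+,$$

where $m_{is}=(1+|e_{is}|)\{|u_{is}|+\kappa_s^3(1+|e_{is}|)+\kappa_s^3v_s\}$. The first term has mean square $O_P(1/T)$ over $\mathcal S$, by (U). Also $\mathsf E(h_sm_{is}^2\mid\mathcal W)\le C\kappa_s^8$, by (B.2) and (U). This proves (iii).

**Columns in Step 5.** The regressors are within $\max|\widehat e-e|+O_P(\delta\bar e)=o_P(1)$ of $(e_s\odot\Lambda,A)$ in $\|\cdot\|_N$. So the inverse Gram matrix is $\lesssim1$.

Split $\rho^e=\rho'+\rho''$, with $\rho''_{is}=-\mu_{is}\lambda_i'(\widetilde f_s-f_s)$ and

$$\rho'_{is}=-\widehat e_{is}a_i'f_s-b_i'g_s-(\widehat\mu_{is}-\mu_{is})\lambda_i'(\widetilde f_s-f_s)-\widehat\mu_{is}(\dot\lambda_i-\lambda_i)'\widetilde f_s.$$

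By (i), the Step 4 part of (iii), and $\delta\bar h\lesssim1$,

$$\|\rho_s'\|_N\lesssim\delta\kappa_s^3(p_s+q_s),\qquad \|\rho_s''\|_N\lesssim\delta h_s\kappa_s^3(p_s+q_s).$$

The projection argument gives the first bound in (ii). It also shows that $u+\rho'$ contributes $\lesssim\delta\kappa_s^3(p_s+q_s)$ to $\widehat f_s-f_s$.

By the Frisch–Waugh formula, $\rho''$ contributes $\lesssim\|N^{-1}Q_s'\rho_s''\|$, where $Q_s=M_{\widetilde A}(\widehat e_s\odot\widetilde\Lambda)$. Lemma C.1 and $\|P_{\widetilde A}(e_s\odot\Lambda)\|_N\lesssim\delta(p_s+\ell_s)$ give

$$\|Q_s-e_s\odot\Lambda\|_N\lesssim\delta h_s(p_s+\ell_s).$$

Moreover, $\|\mathbb A_Ne_{is}\lambda_i\rho''_{is}\|\lesssim\delta\ell_sh_s\|\widetilde f_s-f_s\|$. So this contribution is $\lesssim\delta^2h_s^2\kappa_s^3v_s$, which completes (ii). ∎

**Lemma C.3.** *At a test period, $\mathbb A_Nc_ie_{is}(\dot\lambda_i-\lambda_i)=O_P(\delta^2)$ for bounded nonrandom $c_i$.*

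*Proof.* Let $\dot\psi_i=(\dot\lambda_i,\dot\alpha_i)$, and let $\dot\psi_i^-$ be the same estimate with period $s$ deleted. Each $(\widetilde f_r,\widetilde g_r)$ uses only period $r$ and the data in $I$, so $\dot\psi_i^-$ does not use period $s$. In the notation of the previous proof,

$$\dot\psi_i-\dot\psi_i^-=\Big(\sum_{r\in J\setminus\{s\}}z^*_{ir}z^{*\prime}_{ir}\Big)^{-1}z^*_{is}\,(y_{is}-z^{*\prime}_{is}\dot\psi_i).$$

At a test period $\|z^*_{is}\|\lesssim1+|e_{is}|$. Since $\bar e^2/T=o_P(1)$, the inverse is $\lesssim1/T$. The residual is $\lesssim|u_{is}|+(1+|e_{is}|)(1+\|\dot\psi_i-\psi_i\|)$. Hence

$$\|\dot\psi-\dot\psi^-\|_N\lesssim T^{-1}(1+\delta\bar e^2)\lesssim\delta^2.$$

Apply Cauchy–Schwarz to $\dot\lambda-\dot\lambda^-$ and (E) to $\dot\lambda^--\lambda$. ∎

### C.3 Technical lemmas for $\widehat\lambda_i$

**Lemma C.4.** *Let $c_i$ be bounded and nonrandom.*

*(i) Let $\zeta_s$ be $\mathbb A_{\mathcal S}c_ie_{is}$ or $\mathbb A_{\mathcal S}c_i(e_{is}^2-\sigma_i^2)$. Let $\eta_s$ be a coordinate of $f_s\otimes w_s\otimes(\widetilde f_s-f_s)$, $f_s\otimes(\widehat f_s-f_s)$ or $f_s\otimes(\widehat g_s-g_s)$. Then $\mathbb A_J\zeta_s\eta_s=o_P(\tau)$.*

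*(ii) The same holds if $\zeta_s=\mathbb A_{\mathcal S}c_i\omega_{is}$ and $\eta_s$ is a coordinate of $\widehat f_s-f_s$.*

*Proof.* Given $\mathcal W$, the $\zeta_s$ are independent and centered, with variance at most $C/k$. Note that $\delta/\sqrt k\le\tau$. We first show that

$$\mathbb A_J|\zeta_s\eta_s/\tau|^{8/7}=O_P(1). \tag{C.1}$$

In case (i), $|\zeta_s\eta_s|/\tau\lesssim\kappa_s^6\sqrt k|\zeta_s|v_s$. Integrate out $q_s$ given $\mathcal X$, and apply Hölder's inequality to $\sqrt k|\zeta_s|\cdot p_s\cdot(p_s+\ell_s)$ with $\frac12+\frac18+\frac14=\frac78$. This proves (C.1).

In case (ii), $|\zeta_s\eta_s|/\tau\lesssim(\kappa_s\sqrt k|\zeta_s|)(\kappa_s^4v_s)$. The two factors have empirical fourth and second moments that are $O_P(1)$, which again proves (C.1).

Fix $H>1$ and put $\chi_s=1\{\kappa_s\le H\}$. The fraction of periods with $\kappa_s>H$ is at most $H^{-8}\mathbb A_J\kappa_s^8$. By (C.1) and Hölder's inequality, these periods contribute $H^{-1}O_P(\tau)$, where the $O_P$ does not depend on $H$. So it suffices to prove $\mathbb A_J\chi_s\zeta_s\eta_s=o_P(\tau)$.

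Let $\eta_s^0$ be the linear function of $(\Gamma,\Xi_s)$ that approximates $\eta_s$ in Proposition B.1. Its coefficients are $\mathcal W$-measurable, and bounded when $\chi_s=1$. In case (ii) it involves only the $\omega$-coordinates of $\Xi_s$, by (B.5), and we discard the others.

The products $\zeta_s\Xi_s$ are independent given $\mathcal W$. Their conditional means are zero in case (i), by (U), and $O(1/N)$ in case (ii), by Assumption 3.3(iv). The same two conditions give $\mathsf E\zeta_s^2\|\Xi_s\|^2\le C/N$. Therefore

$$\mathbb A_J\chi_s\zeta_s\eta_s^0=O_P\big(\delta(Tk)^{-1/2}+(NT)^{-1/2}+N^{-1}\big)=o_P(\tau),$$

and $\mathbb A_J\chi_s|\zeta_s\eta_s^0/\tau|^2=O_P(1)$.

Finally, put $r_s=\chi_s|\zeta_s(\eta_s-\eta_s^0)|/\tau$. We have shown that $\mathbb A_Jr_s^{8/7}=O_P(1)$. At a uniformly drawn period, Proposition B.1 gives $r_s=O_P(\delta)$. So the fraction of periods with $r_s>\delta^{1/2}$ is $o_P(1)$, and Hölder's inequality gives $\mathbb A_Jr_s=o_P(1)$. ∎

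**Lemma C.5.** *Let $(\lambda_i^*,\alpha_i^*)$ be $(\widetilde\lambda_i,\widetilde\alpha_i)$ with $\mathcal S=\{1,\dots,N\}$, or $(\widehat\lambda_i,\widehat\alpha_i)$ with $\mathcal S=\mathcal G$. Put*

$$\theta^*_{is}=\lambda_i^{*\prime}\widehat f_s,\qquad d_{is}=\widehat y_{is}-\widehat e_{is}\theta^*_{is}-\alpha_i^{*\prime}\widehat g_s-u_{is},\qquad \Psi=\mathbb A_Jf_s(\widehat f_s-f_s)'.$$

*Then $\|d\|_{\mathcal S,-}\lesssim\delta$. For bounded nonrandom $c_i$, up to a negligible term,*

$$\mathbb A_{\mathcal S}\mathbb A_J\,c_ie_{is}f_sd_{is}=-S_J\,\mathbb A_{\mathcal S}c_i\sigma_i^2(\lambda_i^*-\lambda_i)-\Psi\,\mathbb A_{\mathcal S}c_i\sigma_i^2\lambda_i. \tag{C.2}$$

*Proof.* Put $\varepsilon_i=\|\lambda_i^*-\lambda_i\|+\|\alpha_i^*-\alpha_i\|+\|\dot\lambda_i-\lambda_i\|$, so that $\mathbb A_{\mathcal S}\varepsilon_i^2\lesssim\delta^2$. By the model,

$$d_{is}=\widehat e_{is}(\theta_{is}-\theta^*_{is})+\widehat\mu_{is}(\theta_{is}-\dot\theta_{is})+\alpha_i'g_s-\alpha_i^{*\prime}\widehat g_s.$$

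Hence

$$|d_{is}|\lesssim\varepsilon_i\big(|\widehat e_{is}|\|\widehat f_s\|+h_s\|\widetilde f_s\|+\|\widehat g_s\|\big)+(1+|e_{is}|)D_s.$$

The expression multiplying $\varepsilon_i$ has $\|\cdot\|_J\lesssim1$, by Lemma C.2. So (B.3) gives $\|d\|_{\mathcal S,-}\lesssim\delta$. In the same way, $\|\dot\theta-\theta^*\|_{\mathcal S,-}\lesssim\delta$.

Since $\widehat\mu-\mu=-(\widehat e-e)$, we can rewrite $d$ as

$$d_{is}=e_{is}(\theta_{is}-\theta^*_{is})+\mu_{is}(\theta_{is}-\dot\theta_{is})+(\alpha_i'g_s-\alpha_i^{*\prime}\widehat g_s)+(\widehat e_{is}-e_{is})(\dot\theta_{is}-\theta^*_{is}).$$

The last term contributes $O_P(\delta^2)$ to (C.2), because $\|ef(\widehat e-e)\|_{\mathcal S,+}\lesssim\delta$ by Lemma C.1 and (B.2). Each of the other three differences splits into terms of the following three kinds.

*Loading error times true factor.* Sum over $s$ first. The loading errors are multiplied by

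$$\mathbb A_Je_{is}^2f_sf_s',\qquad \mathbb A_Je_{is}\mu_{is}f_sf_s',\qquad \mathbb A_Je_{is}f_sg_s'.$$

Given $\mathcal W$, these have means $\sigma_i^2S_J$, $0$ and $0$, and variances at most $CT^{-1}\mathbb A_J\kappa_s^8$. Cauchy–Schwarz over $i$ leaves the first term of (C.2), with error $O_P(\delta T^{-1/2})$.

*True loading times factor error.* Sum over $i$ first, and write $e_{is}^2=\sigma_i^2+(e_{is}^2-\sigma_i^2)$. The part with $\sigma_i^2$ is the second term of (C.2). Every other part is $o_P(\tau)$ by Lemma C.4(i).

*Loading error times factor error.* These contribute

$$\lesssim\mathbb A_{\mathcal S}\,\varepsilon_i\,\mathbb A_J\kappa_s(1+e_{is}^2)D_s\le(\mathbb A_{\mathcal S}\varepsilon_i^2)^{1/2}\,\|\kappa(1+e^2)\|_{\mathcal S,+}\,\|D\|_-\lesssim\delta^2.$$

This proves (C.2). ∎
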